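\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\numberwithin{equation}{section}
\parskip=\medskipamount
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\cl}{{\mathsf c}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\detF}{{\det}_F}

\begin{document}
\title[Determinants and exponentially small eigenvalues]
{\bf Analytic surgery for determinants of Laplace type operators with
exponentially small eigenvalues}
\author{Claude}
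\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a Laplace type operator on a compact Riemannian manifold which
has product form near a hypersurface $Y$. We determine the behaviour of its
regularized determinant when a long cylinder is inserted along $Y$, with no
assumption on kernels or on small eigenvalues. The dimension of the kernel is
constant except for finitely many lengths, and the determinant is a convergent
series of exponentials with polynomial coefficients. We express the leading
term by relative determinants, the scattering matrix and a finite interaction
matrix, and we show that the range found for its exponents is optimal. The
results apply in particular to all Dirac-Laplace operators of product form.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with regularized determinants under {\it analytic
surgery}. A compact manifold is cut along a hypersurface $Y$, a cylinder
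$[-r,r]\times Y$ is inserted, and one asks how the determinant of the resulting
Laplace type operator $\Delta_r$ behaves as $r\to\infty$.

J. M\"uller and W. M\"uller \cite{MM} expressed the answer by relative
determinants in two cases: for Bochner-Laplace operators, and when the operator
on $Y$ and the limiting operators have trivial kernel. For the latter case see
also \cite{PW1}, \cite{Le1}, \cite{Le2}, \cite{KL}. In general $\Delta_r$ has
finitely many eigenvalues which decay exponentially in $r$. Park and
Wojciechowski proved adiabatic decomposition formulas when there are no such
eigenvalues \cite{PW2} and, for Dirac-Laplace operators, when all of them are
zero \cite{PW3}. They point to the nonzero ones, and to the instability of
$\ker\Delta_r$, as the obstacle to a general result. For the Hodge Laplacian,
treated by Hassell \cite{Ha} and by Puchol, Zhang and Zhu \cite{PZZ}, these
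eigenvalues vanish for topological reasons.

We keep the product structure near $Y$ and remove all the spectral
assumptions. It turns out that the formula of \cite{MM} is false in general,
already for Dirac-Laplace operators. We find the formula that replaces it,
together with a complete and convergent expansion.

We now give the precise statements. By a Laplace type operator we mean a
formally selfadjoint second order differential operator $\Delta$ on a Hermitian
bundle $E$ with principal symbol $|\xi|^2\Id$. We treat two cases at the same
time.
\begin{enumerate}
\item[(C)] $M$ is closed and connected, and $Y\subset M$ is a two-sided closed
hypersurface, separating or not. Cutting along $Y$ gives a manifold $X_0$ with
boundary $\Sigma=Y\sqcup Y$. Let $\sigma$ be the involution of $L^2(\Sigma,E)$
which exchanges the two copies.
\item[(D)] $X_0$ is compact and connected with boundary $\Sigma=Y$. Put
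$\sigma=-\Id$.
\end{enumerate}
All structures are assumed to be products on a collar $[-1,0]\times\Sigma$,
where
$$\Delta=-\partial_u^2+\Delta_\Sigma .$$
Here $\Delta_\Sigma$ acts on each copy of $Y$ as a Laplace type operator
$\Delta_Y\ge0$. We do not require $\Delta\ge 0$. For $r>0$ let
$X_r=X_0\cup([0,r]\times\Sigma)$. In case (C), $\Delta_r$ is the extension of
$\Delta$ to the closed manifold $M_r$ obtained by identifying the two copies of
$Y$ in $\partial X_r$. In case (D), $\Delta_r$ is the extension to $X_r$ with
Dirichlet boundary conditions. The determinant $\det\Delta_r$ is the zeta
regularized product of the positive eigenvalues times the product of the
finitely many negative ones.

Let $0\le\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\sqrt{\Delta_\Sigma}$,
with multiplicity, and let $\nu_*$ be the smallest positive one ($\nu_*=1$ if
there is none). For a finite set $I$ of indices put $\nu_I=\sum_{j\in I}\nu_j$.
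These numbers form a closed discrete set $\E\subset[0,\infty)$. Let
$h_Y=\dim\ker\Delta_Y$, let $\zeta_\Sigma$ be the zeta function of
$\Delta_\Sigma$, and put
\begin{equation}\label{xi}
\xi_\Sigma(s)=\frac{\Gamma(s-1/2)}{\sqrt\pi\,\Gamma(s)}\zeta_\Sigma(s-1/2),
\qquad \omega=\tfrac12\xi_\Sigma'(0).
\end{equation}
Thus $\omega=\xi_Y'(0)$ in case (C) and $\omega=\xi_Y'(0)/2$ in case (D).

\begin{theo}\label{thA}
There is an integer $q$ such that $\dim\ker\Delta_r=q$ for all $r>0$ outside a
finite set. There are polynomials $p_\gamma$, $\gamma\in\E$, such that for
these $r$
\begin{equation}\label{series}
\det\Delta_r=e^{-\omega r}\sum_{\gamma\in\E}p_\gamma(r)e^{-2\gamma r}.
\end{equation}
The series converges absolutely, and for every $A$ the sum over $\gamma>A$ is
$o(e^{-2Ar})$ as $r\to\infty$. Moreover
\begin{equation}\label{lead}
\det\Delta_r\sim C\,r^a e^{-(\omega+2\gamma_0)r}
\end{equation}
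with $C\ne0$, $\gamma_0\in\E$ and an integer $a$ with $0\le a\le 2h_Y$.
\end{theo}

The polynomials are given by the residue formula (\ref{res}). The condition
$\Delta_Y\ge0$ is necessary. Without it the number of negative eigenvalues of
$\Delta_r$ tends to infinity, so $\dim\ker\Delta_r$ is not eventually constant.

To identify the leading term, let $\Delta_\infty$ be the extension of $\Delta$
to $X=X_0\cup Z$, where $Z=\R^+\times\Sigma$. Let $\Delta_Z$ be
$-\partial_u^2+\Delta_\Sigma$ on $Z$ with Dirichlet boundary conditions. If
$\Delta_\infty\ge0$, then $\det(\Delta_\infty,\Delta_Z)$ denotes the relative
determinant of \cite{Mu2}. In \S3 we extend this definition to the general
case; it is always a nonzero real number. Let $\H$ be the space of bounded
solutions of $\Delta_\infty f=0$. On $Z$, an element of $\H$ has the form
\begin{equation}\label{modes}
f=\sum_{\nu\ge0}e^{-\nu u}\phi_\nu(f),\qquad
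\phi_\nu(f)\in\ker(\Delta_\Sigma-\nu^2).
\end{equation}
Put $V=\ker\Delta_\Sigma$ and $V^+=\phi_0(\H)$. Let $S$ be the operator on $V$
which is $\Id$ on $V^+$ and $-\Id$ on its orthogonal complement. This is the
scattering matrix at energy zero. Set
$$\K=\{f\in\H:\sigma\phi_0(f)=\phi_0(f)\},\qquad m=\dim\K,\qquad
d=\dim\ker(\Id-S\sigma|_V).$$
We write $\det^*$ for the product of the nonzero eigenvalues of a matrix.

\begin{theo}\label{thB}
There are $\varepsilon,\delta>0$ such that for large $r$ the operator
$\Delta_r$ has exactly $m$ eigenvalues $\lambda_1(r)\le\dots\le\lambda_m(r)$ of
modulus at most $\varepsilon^2r^{-2}$. They are $O(e^{-2\nu_*r})$. If
$\Lambda(r)$ is the product of the nonzero ones, then
\begin{equation}\label{main}
\det\Delta_r=e^{-\omega r}\Lambda(r)\bigl(P(r)+O(e^{-\delta r})\bigr),
\end{equation}
where $P$ is a polynomial of degree $d$ with leading coefficient
$$2^d\,{\det}^*(\Id-S\sigma|_V)\,(\det\Delta_Y)^{-1/2}
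\det(\Delta_\infty,\Delta_Z).$$
\end{theo}

Suppose that $Y$ separates $M$ into $M_1$ and $M_2$. Then
$V^+=V_1^+\oplus V_2^+$ and $S=S_1\oplus S_2$, and the relative determinant is
the product of those of the two components of $X$. As in \cite{MM}, put
$h_{12}=\dim V_1^+\cap V_2^+$ and $h=\dim V_1^++\dim V_2^+-2h_{12}$, and let
$C_{12}$ be the restriction of $S_1S_2$ to the orthogonal complement of its
fixed space.

\begin{corollary}\label{cC}
If $Y$ separates $M$, then
$$\lim_{r\to\infty}r^{h-h_Y}e^{r\xi_Y'(0)}\frac{\det\Delta_r}{\Lambda(r)}
=2^{2h_Y-h}(\det\Delta_Y)^{-1/2}\det\Bigl(\frac{\Id-C_{12}}2\Bigr)
\det(\Delta_\infty,\Delta_Z).$$
The same formula holds without the factor $\Lambda(r)$ if and only if $q=m$.
\end{corollary}

{\bf Remark.} Theorem 1.2 of \cite{MM} is the case $h_Y=m=0$. Theorem 1.6 of
\cite{MM} is the case of a Bochner-Laplace operator, where the elements of $\K$
are parallel and hence $q=m$. For Dirac operators the number of exponentially
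small eigenvalues is known from the work of Cappell, Lee and Miller \cite{CLM}.
Related descriptions of the low spectrum are in \cite{Mu1}, \cite{HMM},
\cite{Gr}, \cite{La}.

It remains to compute $\Lambda(r)$. In (\ref{Hr}) we write down a Hermitian
form $H_r$ on $\K$, built from $\Delta_\Sigma$ and the Dirichlet-to-Neumann
operator of $\Delta_\infty$. Let $\eta_1(r)\le\dots\le\eta_m(r)$ be its
eigenvalues with respect to the norm $\|\cdot\|_r$ of $L^2(X_r,E)$.

\begin{theo}\label{thD}
We have $\lambda_j(r)=\eta_j(r)(1+O(e^{-\delta r}))$. For each $j$, either
$\lambda_j(r)=0$ for all large $r$, or
$$\lambda_j(r)\sim C_j\,r^{\alpha_j}e^{-\beta_jr},$$
where $C_j\ne0$, $2\alpha_j\in\Z$, and $\beta_j\ge2\nu_*$ is an integral linear
combination of the $\nu_i$. In particular, no nonzero eigenvalue decays faster
than every exponential.
\end{theo}

Often $\Lambda(r)$ can be read off from (\ref{modes}). For $\nu>0$ let
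$$\K_\nu=\{f\in\K:\phi_{\nu'}(f)=0\text{ for }0<\nu'<\nu\},\qquad
\K_\infty=\bigcap_\nu\K_\nu .$$
Choose $f_i\in\K_{\tau_i}$, $i=1,\dots,n$, such that for every $\nu>0$ the
vectors $\psi_i=\phi_{\tau_i}(f_i)$ with $\tau_i=\nu$ form a basis of
$\phi_\nu(\K_\nu)$. Together with a basis $f_{n+1},\dots,f_m$ of $\K_\infty$,
the $f_i$ form a basis of $\K$. Put $\tau=\tau_1+\dots+\tau_n$ and
$$g(r)=\frac{\det(\langle f_i,f_j\rangle_r)_{n<i,j\le m}}
{\det(\langle f_i,f_j\rangle_r)_{1\le i,j\le m}} .$$

\begin{theo}\label{thE}
{\rm (i)} If the matrix
$\Theta=(-2\tau_i\langle\sigma\psi_i,\psi_j\rangle)_{i,j\le n}$ is invertible,
then $q=m-n$ and $\Lambda(r)\sim\det\Theta\cdot g(r)e^{-2\tau r}$.

{\rm (ii)} In case (C), let $\Delta=D^2$ for a selfadjoint Dirac type operator
which equals $\cl(\partial_u+D_\Sigma)$ on the collar, where $\cl$ is Clifford
multiplication by $du$, $D_\Sigma=D_\Sigma^*$ and $\cl D_\Sigma=-D_\Sigma\cl$.
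If $\Theta'=(\langle\cl\sigma\psi_i,\psi_j\rangle)_{i,j\le n}$ is invertible,
then $q=m-n$ and $\Lambda(r)\sim(\det\Theta'\cdot g(r))^2e^{-4\tau r}$.
\end{theo}

In case (D) we have $\K=\ker\Delta_\infty$ and $n=m$, and $\Theta$ is positive
definite. So (i) always applies, and $\Lambda(r)\sim\vartheta e^{-2\tau r}$
with
$$\vartheta=\det(2\tau_i\langle\psi_i,\psi_j\rangle)\big/
\det(\langle f_i,f_j\rangle_{L^2(X)})>0.$$
Furthermore $d=h_Y-\dim V^+$ and $\det^*(\Id+S)=2^{\dim V^+}$. Theorem
\ref{thB} and Corollary \ref{cC} now give the following unconditional form of
Proposition 1.4, Corollary 1.5 and Theorem 1.7 of \cite{MM}.

\begin{corollary}\label{cF}
In case (D), $\Delta_r$ is invertible for large $r$ and
$$\det\Delta_r\sim2^{h_Y}\vartheta\,(\det\Delta_Y)^{-1/2}
\det(\Delta_\infty,\Delta_Z)\,r^{h_Y-\dim V^+}e^{-(\xi_Y'(0)/2+2\tau)r}.$$
Let $Y$ separate $M$, and let $\Delta_{i,r}$, $\vartheta^{(i)}$, $\tau^{(i)}$
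be the objects of case (D) for $M_i$. Then
$$\frac{\det\Delta_r}{\det\Delta_{1,r}\det\Delta_{2,r}}\sim
\frac{(\det\Delta_Y)^{1/2}}{2^{h}\vartheta^{(1)}\vartheta^{(2)}}
\det\Bigl(\frac{\Id-C_{12}}2\Bigr)\,r^{2h_{12}-h_Y}
e^{2(\tau^{(1)}+\tau^{(2)})r}\Lambda(r).$$
\end{corollary}

Our last result shows that the range of exponents in Theorem \ref{thA} cannot
be reduced in general, and that the factor $\Lambda(r)$ is needed for Dirac
operators.

\begin{prop}\label{pG}
{\rm (i)} Let $Y$ be a point of $M=S^1$ and let $\Delta_Y$ be any nonnegative
Hermitian matrix. Every pair $(a,\gamma_0)\in\{0,\dots,2h_Y\}\times\E$ occurs
in (\ref{lead}) for some $\Delta$ with $\Delta_r\ge0$ for all $r$. The same
pairs occur on the products of these examples with any closed connected
manifold.

{\rm (ii)} There are a twisted spin Dirac operator $D$ on a flat $2$-torus and
a separating hypersurface for which $\Delta=D^2$ has $q<m$.
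\end{prop}

When $\Theta$ is singular one may need the full form $H_r$. An example in \S8
shows that the expansions (\ref{modes}) then need not even determine $q$.

The proofs are organized as follows. As in \cite{MM}, we start from the gluing
formulas of \cite{BFK} and \cite{Ca} for $\det(\Delta_r+\kappa^2)$. Instead of
letting $\kappa\to0$ along the real axis, we continue them to a complex
neighborhood of $0$ and write the result as a Fredholm determinant of a
reflection operator. Determinants of this shape are familiar from the Casimir
effect \cite{KK}, \cite{HSW}. Cauchy's formula on the circle
$|\kappa|=\varepsilon/r$ gives Theorem \ref{thB}, and on a fixed circle it
gives Theorem \ref{thA}. The convergence of the series is what excludes
oscillation and superexponential decay. The form $H_r$ is a Schur complement,
analogous to the interaction matrix of Helffer and Sj\"ostrand \cite{HS}. Its
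monotonicity in the spectral parameter yields a {\it relative} error bound for
the eigenvalues, which survives any cancellation.

Throughout, $\delta$ and $C$ in estimates denote positive constants which may
change from line to line. We omit the bundle from the notation for function
spaces.

\section{The Dirichlet-to-Neumann operator and the scattering matrix}

Let $\Delta_{X_0,D}$ be the Dirichlet realization of $\Delta$ on $X_0$. We
assume that
\begin{equation}\label{inv}
\Delta_{X_0,D}\ \text{is invertible}.
\end{equation}
At the end of \S3 we show that this is no loss of generality.

We recall some standard facts; see \cite{Ca} and \cite[\S3]{MM}. Let $\rho$ be
restriction to $\Sigma=\{u=0\}$. If $-\lambda$ is not an eigenvalue of
$\Delta_{X_0,D}$, let $\Po(\lambda)\phi$ be the solution of
$(\Delta+\lambda)f=0$ on $X_0$ with $\rho f=\phi$, and put
$Q(\lambda)\phi=\rho\,\partial_u\Po(\lambda)\phi$. The operator
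$\Po(\lambda)\colon L^2(\Sigma)\to L^2(X_0)$ is bounded and holomorphic in
$\lambda$. The operator $Q(\lambda)$ is pseudodifferential with principal
symbol $|\xi|$. For real $\lambda$ it is selfadjoint with domain $H^1(\Sigma)$.
Green's formula gives
\begin{equation}\label{green}
Q(\lambda)-Q(\mu)=(\lambda-\mu)\Po(\bar\mu)^*\Po(\lambda).
\end{equation}

Choose an orthonormal basis $e_j$ of $L^2(\Sigma)$ with
$\Delta_\Sigma e_j=\nu_j^2e_j$ and $\sigma e_j=\sigma_je_j$. Let $\Omega$ be
the set $\{\Re\kappa>0\}\cup\{|\kappa|<\nu_*\}$ without the finitely many
points at which $-\kappa^2$ is an eigenvalue of $\Delta_{X_0,D}$. It is
connected and contains $0$. For $\kappa\in\Omega$ define
$B(\kappa)e_j=b_j(\kappa)e_j$, where
$$b_j(\kappa)=\kappa\quad\text{if }\nu_j=0,\qquad
b_j(\kappa)=\sqrt{\nu_j^2+\kappa^2}\quad\text{if }\nu_j>0,$$
with the principal branch. The Dirichlet-to-Neumann operator of
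$\Delta_\infty+\kappa^2$ is
$$R(\kappa)=Q(\kappa^2)+B(\kappa)\colon H^1(\Sigma)\to L^2(\Sigma).$$
Write $R=R(0)$ and $B=B(0)$, and let $\Pi_0$ be the orthogonal projection onto
$V$. The bounded solution on $Z$ with boundary value $\phi$ is $e^{-uB}\phi$.
Hence $\rho\colon\H\to\ker R$ is an isomorphism and $V^+=\Pi_0\ker R$.

The family $R(\kappa)$ is holomorphic and Fredholm, and it is invertible for
large real $\kappa$. By the analytic Fredholm theorem, $R(\kappa)^{-1}$ is
meromorphic on $\Omega$ with principal parts of finite rank. The same then
holds for the reflection operator
$$T(\kappa)=2R(\kappa)^{-1}B(\kappa)-\Id\colon H^1(\Sigma)\to H^1(\Sigma).$$
Put $S(\kappa)=\Pi_0T(\kappa)|_V$. The next lemma is a well known property of
the scattering matrix (cf.\ \cite{Mu1}). We prove it because $\Delta_\infty$
need not be nonnegative here.

\begin{lem}\label{lS}
$S(\kappa)$ is holomorphic at $0$, and $S(0)=S$.
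\end{lem}
\begin{proof}
The essential spectrum of $\Delta_\infty$ lies in $[0,\infty)$. For small
$\kappa>0$ the operator $R(\kappa)$ is invertible, so $-\kappa^2$ is not in the
spectrum of $\Delta_\infty$, and
$$R(\kappa)^{-1}=\rho(\Delta_\infty+\kappa^2)^{-1}\rho^*.$$
By the spectral theorem, $\kappa^2(\Delta_\infty+\kappa^2)^{-1}\colon
H^{-1}(X)\to H^1(X)$ converges strongly to the projection onto the $L^2$-kernel
as $\kappa\to0+$. Since $\Pi_0\rho$ vanishes on this kernel,
$\kappa^2\Pi_0R(\kappa)^{-1}\to0$ strongly. So the meromorphic family
$W(\kappa)=\kappa\Pi_0R(\kappa)^{-1}$ is holomorphic at $0$. We have
$W(\kappa)R(\kappa)=\kappa\Pi_0$ and $R(\kappa)=R+\kappa\Pi_0+O(\kappa^2)$.
Comparing coefficients gives
$$W(0)R=0,\qquad W'(0)R+W(0)\Pi_0=\Pi_0 .$$
By the first identity $W(0)$ vanishes on $(\ker R)^\perp$, which contains
$V\ominus V^+$. By the second it is the identity on $\Pi_0\ker R=V^+$. Finally
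$S(\kappa)=2W(\kappa)|_V-\Id$.
\end{proof}

Let $V_\sigma^\pm$ be the $\pm1$-eigenspaces of $\sigma$ in $V$. In both cases
$\dim V_\sigma^-=h_Y\ge\dim V_\sigma^+$. Put $k=\dim\ker\Delta_\infty$,
$l=\dim V^+$ and $h_+=\dim V^+\cap V_\sigma^+$. The fixed space of $S\sigma$ is
$(V^+\cap V_\sigma^+)\oplus(V\ominus(V^++V_\sigma^+))$. Therefore
\begin{equation}\label{dims}
\dim\H=k+l,\qquad m=k+h_+,\qquad d=h_Y-l+2h_+,\qquad h_+\le h_Y.
\end{equation}

\section{An exact decomposition formula}

For large real $\lambda$ put $D_r(\lambda)=\det(\Delta_r+\lambda)$. This
function extends to an entire function whose zeros, with multiplicity, are the
negatives of the eigenvalues of $\Delta_r$. Its first nonzero Taylor
coefficient at $0$ is $\det\Delta_r$. To see this, split off finitely many
eigenvalues and use the Mellin transform of the remaining heat trace.

Let $\zeta_\Sigma(s,\lambda)$ and $\xi_\Sigma(s,\lambda)$ be the functions in
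(\ref{xi}) for $\Delta_\Sigma+\lambda$, and put
$\omega(\kappa)=\frac12\xi_\Sigma'(0,\kappa^2)$. A single eigenvalue $\nu_j^2$
contributes $-b_j(\kappa)$ to $\omega(\kappa)$. So the same argument shows that
$\omega(\kappa)$ extends holomorphically to $\Omega$, with
\begin{equation}\label{om}
\omega(\kappa)=\omega-\kappa\dim V+O(\kappa^2).
\end{equation}
Likewise $\kappa^{h_Y}\det(\Delta_Y+\kappa^2)^{-1/2}$ extends to a holomorphic
function without zeros on $\Omega$, with value $(\det\Delta_Y)^{-1/2}$ at $0$.
For large real $\kappa$ set
$$F(\kappa)=\det(\Delta_\infty+\kappa^2,\Delta_Z+\kappa^2),\qquad
\Phi(\kappa)=\det(\Delta_Y+\kappa^2)^{-1/2}F(\kappa).$$
Fredholm determinants are denoted by $\detF$.

\begin{prop}\label{pExact}
$F$ and $\Phi$ extend meromorphically to $\Omega$. For every $r>0$ we have on
$\Omega$
\begin{equation}\label{exact}
D_r(\kappa^2)=e^{-r\omega(\kappa)}\Phi(\kappa)
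\detF\bigl(\Id-T(\kappa)\sigma e^{-2rB(\kappa)}\bigr).
\end{equation}
\end{prop}
\begin{proof}
Let $N_r$ be the inserted cylinder over $Y$. Its length is $2r$ in case (C) and
$r$ in case (D). By separation of variables, the Dirichlet-to-Neumann operator
of $\Delta_r+\lambda$ with respect to $\Sigma$ is
\begin{equation}\label{Rr}
R_r(\lambda)=Q(\lambda)+L_r(\lambda),\qquad
L_r(\kappa^2)e_j=b_j\frac{1-\sigma_je^{-2rb_j}}{1+\sigma_je^{-2rb_j}}\,e_j .
\end{equation}
Let $\kappa>0$ be so large that all operators below are positive, and put
$\lambda=\kappa^2$. We use three known identities:
\begin{align*}
D_r(\lambda)&=2^{-\zeta_\Sigma(0,\lambda)}\det(\Delta_{X_0,D}+\lambda)
\det(\Delta_{N_r,D}+\lambda)\det R_r(\lambda),\\
F(\kappa)&=2^{-\zeta_\Sigma(0,\lambda)}\det(\Delta_{X_0,D}+\lambda)
\det R(\kappa),\\
\det(\Delta_{N_r,D}+\lambda)&=e^{-r\omega(\kappa)}
\det(\Delta_Y+\lambda)^{-1/2}\detF(\Id+\sigma e^{-2rB(\kappa)}).
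\end{align*}
The first is the formula of \cite{BFK}, with the constant computed in
\cite{Ca}, \cite{Le1}. Note that $\Sigma$ separates $X_0$ from $N_r$ even if
$Y$ does not separate $M$. The second is \cite[Theorem 1.1]{MM} for
$\Delta_\infty+\lambda$; see also \cite{Ca}, \cite{LP}. The third is
\cite[Proposition 5.1]{MM}. There, in case (C), each eigenvalue of $\Delta_Y$
occurs once with each sign $\sigma_j$, and
$(1+e^{-2rb})(1-e^{-2rb})=1-e^{-4rb}$.

The positive operators $R_r(\lambda)$ and $R(\kappa)$ differ by a smoothing
operator. Integrating the variation formula for $\log\det$ along the segment
between them gives
$\det R_r(\lambda)/\det R(\kappa)=\detF(R(\kappa)^{-1}R_r(\lambda))$. By
(\ref{Rr}),
$$R_r(\lambda)(\Id+\sigma e^{-2rB(\kappa)})
=R(\kappa)+(Q(\lambda)-B(\kappa))\sigma e^{-2rB(\kappa)}
=R(\kappa)\bigl(\Id-T(\kappa)\sigma e^{-2rB(\kappa)}\bigr).$$
This proves (\ref{exact}) for large real $\kappa$. The family
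$e^{-2rB(\kappa)}$ is holomorphic in trace norm, and the principal parts of $T$
have finite rank. So the Fredholm determinant in (\ref{exact}) is meromorphic
on $\Omega$, and it is not identically zero. Formula (\ref{exact}) for one
value of $r$ therefore continues $\Phi$ and $F$. It then holds for every $r$ by
the identity theorem.
\end{proof}

We define $\det(\Delta_\infty,\Delta_Z)$ as the leading Laurent coefficient of
$F$ at $0$. If $\Delta_\infty\ge0$, this is the relative determinant of
\cite{Mu2}. Indeed, in that case \cite[Corollary 2.2]{MM} states that
$\kappa^{-2k-l}F(\kappa)$ tends to that determinant as $\kappa\to0+$. Thus for
some integer $n_0$
\begin{equation}\label{Phi}
\Phi(\kappa)=\Phi_0\kappa^{n_0}(1+O(\kappa)),\qquad
\Phi_0=(\det\Delta_Y)^{-1/2}\det(\Delta_\infty,\Delta_Z)\neq0.
\end{equation}

We give $H^1(\Sigma)$ the norm $\|(\Id+\Delta_\Sigma)^{1/2}\phi\|$, for which
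the $e_j$ are orthogonal. Expanding the Fredholm determinant into principal
minors, we get
\begin{equation}\label{minors}
D_r(\kappa^2)=e^{-r\omega(\kappa)}\Phi(\kappa)\sum_It_I(\kappa)
e^{-2rb_I(\kappa)}.
\end{equation}
Here $I$ runs over the finite sets of indices, $b_I=\sum_{j\in I}b_j$, and
$t_I=\det(-\sigma_j\langle Te_j,e_i\rangle)_{i,j\in I}$. For
$|\kappa|\le\nu_*/2$ we have $\Re b_j(\kappa)\ge\nu_j/2$ whenever $\nu_j>0$.
Hence
\begin{equation}\label{bounds}
|t_I(\kappa)|\le\|T(\kappa)\|^{|I|},\qquad
|e^{-2rb_I(\kappa)}|\le e^{2r|\kappa|\dim V}e^{-r\nu_I}.
\end{equation}

We can now justify (\ref{inv}). For $-1<s<0$ let
$X_s=X_0\setminus((s,0]\times\Sigma)$. By the minimax principle and unique
continuation, each Dirichlet eigenvalue of $X_s$ is strictly decreasing in $s$.
So we can choose $s<0$ such that none of them is zero. Take $X_s$ as the new
$X_0$. This replaces $r$ by $r-s$ and leaves $\Delta_\infty$, $\K$, $S$ and the
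vectors $e^{-\nu r}\phi_\nu(f)$ unchanged. In Proposition \ref{pExact},
condition (\ref{inv}) served only to ensure $0\in\Omega$. So for both choices
$$\Phi(\kappa)=\lim_{r\to\infty}e^{r\omega(\kappa)}D_r(\kappa^2)$$
for large real $\kappa$, and the change multiplies $F$ by
$e^{-s\omega(\kappa)}$. It follows that $\det(\Delta_\infty,\Delta_Z)$ is
defined without (\ref{inv}), and that
$e^{-\omega r}\det(\Delta_\infty,\Delta_Z)$ is unchanged. Thus it suffices to
prove the results of \S1 for $X_s$. The form $H_r$ is always understood to be
defined for a choice of $X_0$ which satisfies (\ref{inv}).

\section{Exponentially small eigenvalues}

Let $\Pi_-$ be the orthogonal projection onto $V_\sigma^-$, and put
$K=\rho(\K)=\ker R\cap\ker\Pi_-$. By (\ref{Rr}),
\begin{equation}\label{R0}
R_r(0)=R+r^{-1}\Pi_-+U_r,
\end{equation}
where $U_r=0$ on $V$ and
$U_r=-2B\sigma e^{-2rB}(\Id+\sigma e^{-2rB})^{-1}$ on $V^\perp$. In this
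section all operator norms are $L^2$-norms. We have
$\|U_r\|=O(e^{-2\nu_*r})$.

\begin{lem}\label{lG}
For large $r$ the operator $R+r^{-1}\Pi_-$ is invertible on $K^\perp$. Its
inverse $G_r$, extended by zero on $K$, has the form
$G_r=rG'+G''(1/r)$, where $G'$ has rank $l-h_+$ and $G''$ is holomorphic at
$0$.
\end{lem}
\begin{proof}
The selfadjoint operators $R$ and $\Pi_-$ vanish on $K$, so they preserve
$K^\perp=K_1\oplus(\ker R)^\perp$. Here $K_1=\ker R\ominus K$ has dimension
$l-h_+$ by (\ref{dims}). Let $A_{ij}$ be the blocks of $\Pi_-$ in this
decomposition. Then
$$R+t\Pi_-=\begin{pmatrix}tA_{11}&tA_{12}\\ tA_{21}&R+tA_{22}\end{pmatrix},$$
and $A_{11}>0$ because $\Pi_-$ is injective on $K_1$. The lower right block has
an inverse which is holomorphic at $t=0$. Its Schur complement is
$t(A_{11}+O(t))$. Block inversion gives the claim with
$G'=A_{11}^{-1}\oplus0$.
\end{proof}

For large $r$ we define the {\it interaction form} on $\K$ by
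\begin{equation}\label{Hr}
H_r(f,f')=\bigl\langle U_r(\Id+G_rU_r)^{-1}\rho f,\rho f'\bigr\rangle .
\end{equation}
Since $\|\rho f\|\le C\|f\|_r$ on $\K$, its eigenvalues satisfy
$\eta_j(r)=O(e^{-2\nu_*r})$.

\begin{prop}\label{pSmall}
Let $\varepsilon>0$ be sufficiently small. For large $r$ the operator
$\Delta_r$ has exactly $m$ eigenvalues of modulus at most
$\varepsilon^2r^{-2}$, and $\lambda_j(r)=\eta_j(r)(1+O(e^{-\delta r}))$.
\end{prop}
\begin{proof}
Let $\Delta_r^D=\Delta_{X_0,D}\oplus\Delta_{N_r,D}$. By (\ref{inv}) and
$\Delta_{N_r,D}\ge(\pi/2r)^2$, its spectrum avoids $[-2r^{-2},2r^{-2}]$ for
large $r$. Let $\lambda$ be real with $|\lambda|\le r^{-2}$, and let
$\Po_r(\lambda)\colon L^2(\Sigma)\to L^2(X_r)$ solve the Dirichlet problem for
$\Delta_r+\lambda$ on both sides of $\Sigma$. It maps $\ker R_r(\lambda)$
isomorphically onto $\ker(\Delta_r+\lambda)$. As in (\ref{green}),
$R_r'(\lambda)=\Po_r(\lambda)^*\Po_r(\lambda)$. From
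$\Po_r(\lambda)=\Po_r(0)-\lambda(\Delta_r^D+\lambda)^{-1}\Po_r(0)$ we get
\begin{equation}\label{P1}
\|\Po_r(\lambda)-\Po_r(0)\|\le r^2|\lambda|\,\|\Po_r(0)\|.
\end{equation}
On $[0,r]\times\Sigma$ we have
$$\Po_r(0)e_j=\frac{e^{-\nu_ju}+\sigma_je^{-\nu_j(2r-u)}}
{1+\sigma_je^{-2\nu_jr}}\,e_j,$$
to be read as $(1-u/r)e_j$ if $e_j\in V_\sigma^-$. The coefficient lies in
$[0,1]$. Since $\Pi_-\rho f=0$ for $f\in\K$, it follows that
\begin{equation}\label{P2}
\|\Po_r(0)\|^2=O(r),\qquad
\|\Po_r(0)\rho f-f\|_r\le Ce^{-\delta r}\|f\|_r\quad(f\in\K).
\end{equation}
In particular $\|R_r(\lambda)-R_r(0)\|\le Cr|\lambda|$.

Now let $|\lambda|\le\varepsilon^2r^{-2}$. If $\varepsilon$ is small and $r$ is
large, then by (\ref{R0}) and Lemma \ref{lG} the compression of $R_r(\lambda)$
to $K^\perp$ has an inverse of norm $O(r)$. So for $\phi\in K$ there is a
unique $J(\lambda)\phi\in\phi+K^\perp$ with $R_r(\lambda)J(\lambda)\phi\in K$,
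and
\begin{equation}\label{J}
\|J(\lambda)\phi-\phi\|\le Cr\|R_r(\lambda)\phi\|
\le Cr(e^{-2\nu_*r}+r|\lambda|)\|\phi\|.
\end{equation}
Consider the Hermitian form
$$H_r^\lambda(f,f')=\langle R_r(\lambda)J(\lambda)\rho f,
J(\lambda)\rho f'\rangle=\langle R_r(\lambda)J(\lambda)\rho f,\rho f'\rangle$$
on $\K$. Its null space is isomorphic to $\ker R_r(\lambda)$, and hence to
$\ker(\Delta_r+\lambda)$. For $\phi\in K$, the vector
$\psi=(\Id+G_rU_r)^{-1}\phi$ satisfies $\psi=\phi-G_rU_r\psi$. By (\ref{R0}),
$R_r(0)\psi$ is the projection of $U_r\psi$ to $K$. Therefore $\psi=J(0)\phi$
and $H_r^0=H_r$.

Since $J'(\lambda)$ takes values in $K^\perp$, we have for $f\ne0$
$$\frac{d}{d\lambda}H_r^\lambda(f,f)
=\|\Po_r(\lambda)J(\lambda)\rho f\|_r^2>0 .$$
If $|\lambda|\le e^{-\nu_*r}$, this equals $\|f\|_r^2(1+O(e^{-\delta r}))$ by
(\ref{P1})--(\ref{J}). Let $\eta_j(r,\lambda)$ be the ordered eigenvalues of
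$H_r^\lambda$ with respect to $\|\cdot\|_r$. By the minimax principle they are
continuous and strictly increasing on $|\lambda|\le\varepsilon^2r^{-2}$, and
$$\eta_j(r,\lambda)=\eta_j(r)+\lambda(1+O(e^{-\delta r})),\qquad
|\lambda|\le e^{-\nu_*r}.$$
As $\eta_j(r)=O(e^{-2\nu_*r})$, each of these $m$ functions has exactly one
zero, at $\lambda=-\eta_j(r)(1+O(e^{-\delta r}))$. Counted with multiplicity,
these zeros are the negatives of the eigenvalues of $\Delta_r$ in the given
interval.
\end{proof}

\section{Proof of Theorem \ref{thB}}

The statements about the eigenvalues are contained in Proposition
\ref{pSmall}. Since $S\sigma$ is unitary on $V$,
\begin{equation}\label{chi}
\chi(w):=\det(\Id-e^{-2w}S\sigma|_V)=(2w)^d\,{\det}^*(\Id-S\sigma|_V)\,(1+O(w)).
\end{equation}
Choose $\varepsilon$ so small that Proposition \ref{pSmall} applies and $\chi$
has no zero in $0<|w|\le\varepsilon$.

We evaluate (\ref{minors}) on the circle $|\kappa|=\varepsilon/r$. There
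$\|T(\kappa)\|$ and $|\Phi(\kappa)|$ are bounded by a power of $r$, and
$r(\omega(\kappa)-\omega)$ is bounded. The terms with $\nu_I=0$ add up to
$\det(\Id-e^{-2r\kappa}S(\kappa)\sigma|_V)$. By (\ref{bounds}), the sum of the
other terms is bounded by
$$C(1+\|T(\kappa)\|)^{\dim V}\Bigl(\prod_{\nu_j>0}
\bigl(1+\|T(\kappa)\|e^{-r\nu_j}\bigr)-1\Bigr)=O(e^{-\delta r}).$$
Hence, uniformly on the circle,
\begin{equation}\label{circle}
e^{\omega r}D_r(\kappa^2)=A_r(\kappa)+O(e^{-\delta r}),
\end{equation}
where
$$A_r(\kappa)=e^{-r(\omega(\kappa)-\omega)}\Phi(\kappa)
\det(\Id-e^{-2r\kappa}S(\kappa)\sigma|_V).$$
By Lemma \ref{lS}, (\ref{om}) and (\ref{Phi}), we have uniformly on
$|w|=\varepsilon$
\begin{equation}\label{scale}
\lim_{r\to\infty}r^{n_0}A_r(w/r)=\Phi_0w^{n_0}e^{w\dim V}\chi(w).
\end{equation}
The limit has no zero on this circle and has winding number $n_0+d$. By
Proposition \ref{pSmall}, $D_r(\kappa^2)$ has $2m$ zeros in
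$|\kappa|<\varepsilon/r$. The argument principle gives $n_0+d=2m$.

The function $D_r(\kappa^2)/\prod_{j=1}^m(\kappa^2+\lambda_j(r))$ is entire in
$\kappa$, and its value at $0$ is $\det\Delta_r/\Lambda(r)$. On our circle the
denominator is $\kappa^{2m}(1+O(e^{-\delta r}))$. Cauchy's formula and
(\ref{circle}) give
\begin{equation}\label{Pdef}
\frac{e^{\omega r}\det\Delta_r}{\Lambda(r)}=P(r)+O(e^{-\delta r}),\qquad
P(r)=\Res_{\kappa=0}\ \kappa^{-2m-1}A_r(\kappa).
\end{equation}
Each Laurent coefficient of $A_r$ at $0$ is a polynomial in $r$. Substituting
$\kappa=w/r$ and using (\ref{scale}) and (\ref{chi}), we find
$$\lim_{r\to\infty}r^{-d}P(r)=\Phi_0\Res_{w=0}\ w^{-d-1}e^{w\dim V}\chi(w)
=2^d\,\Phi_0\,{\det}^*(\Id-S\sigma|_V).$$
This proves Theorem \ref{thB}.

If $Y$ separates $M$, then $h_+=h_{12}$, so $d=h_Y-h$ by (\ref{dims}). Moreover
$\chi(w)=\det(\Id-e^{-4w}S_1S_2)$, and $C_{12}$ acts on a space of dimension
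$h$. Comparison with (\ref{chi}) gives
$$2^d\,{\det}^*(\Id-S\sigma|_V)=4^d\det(\Id-C_{12})
=2^{2h_Y-h}\det((\Id-C_{12})/2).$$
This is the limit formula of Corollary \ref{cC}. Its last assertion follows
once the existence of $q$ is established in \S6, because then
$\Lambda(r)=1$ for large $r$ if $q=m$, and $\Lambda(r)\to0$ if $q<m$.

\section{Proof of Theorems \ref{thA} and \ref{thD}}

Write $e^{\omega r}D_r(\lambda)=\sum_{i\ge0}d_i(r)\lambda^i$. For
$\gamma\in\E$ put
\begin{equation}\label{res}
p_{i,\gamma}(r)=\sum_{\nu_I=\gamma}\ \Res_{\kappa=0}\
\frac{\Phi(\kappa)t_I(\kappa)}{\kappa^{2i+1}}\,
e^{-r(\omega(\kappa)-\omega)-2r(b_I(\kappa)-\gamma)} .
\end{equation}
The sum is finite and the exponent vanishes at $\kappa=0$. So $p_{i,\gamma}$ is
a polynomial.

\begin{lem}\label{lTaylor}
The function $d_i$ is real analytic on $(0,\infty)$, and
$d_i(r)=\sum_{\gamma\in\E}p_{i,\gamma}(r)e^{-2\gamma r}$. The series converges
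absolutely, and the sum over $\gamma>A$ is $o(e^{-2Ar})$. Consequently, either
$d_i\equiv0$, or
$$d_i(r)\sim c_i\mu_i(r),\qquad \mu_i(r)=r^{a_i}e^{-2\gamma_ir},$$
with $c_i\in\R\setminus\{0\}$, $\gamma_i\in\E$ and an integer $a_i\ge0$.
\end{lem}
\begin{proof}
Fix $0<\kappa_0\le\nu_*/2$ such that $T$ and $\Phi$ are holomorphic on
$0<|\kappa|\le\kappa_0$. Compute $d_i(r)$ by Cauchy's formula on
$|\kappa|=\kappa_0$. There the numbers $b_j(\kappa)-\nu_j$ are uniformly
bounded, so the right hand side of (\ref{exact}) is holomorphic in $\Re r>0$.
Hence $d_i$ is analytic.

Now insert (\ref{minors}). By (\ref{bounds}), the integrand belonging to $I$ is
at most $C_ie^{Cr}C^{|I|}e^{-r\nu_I}$, with $C_i$ and $C$ independent of $r$
and $I$. By Weyl's law,
$$\sum_IC^{|I|}e^{-r\nu_I}=\prod_j(1+Ce^{-r\nu_j})<\infty\qquad(r>0).$$
So we may integrate term by term, which gives the series. For $r\ge1$ and
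$\nu_I>A'$ we have $e^{-r\nu_I}\le e^{-(r-1)A'}e^{-\nu_I}$. Thus these terms
contribute $O(e^{(C-A')r})$. Take $A'>C+2|A|$. The finitely many terms with
$A<\gamma\le A'$ are $o(e^{-2Ar})$ as well. If all $p_{i,\gamma}$ vanish, then
$d_i\equiv0$ by convergence. Otherwise the first nonzero one gives the
asymptotics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $q$ be the smallest index with $d_q\not\equiv0$. By Lemma \ref{lTaylor},
the zeros of $d_q$ are bounded and have no accumulation point in $(0,\infty)$.
They do not accumulate at $0$ either, since the shift at the end of \S3 allows
us to apply the lemma on $(s,\infty)$ for some $s<0$. Outside this finite set
we have $\dim\ker\Delta_r=q$ and $\det\Delta_r=e^{-\omega r}d_q(r)$. This
proves (\ref{series}), with $p_\gamma=p_{q,\gamma}$, and (\ref{lead}).

It remains to bound $a$. Comparison with (\ref{main}) shows that
\begin{equation}\label{Lam}
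\Lambda(r)\sim C'r^{a-d}e^{-2\gamma_0r},\qquad C'\ne0.
\end{equation}
Choose a basis $\varphi_1,\dots,\varphi_m$ of $\K$ whose first $k$ elements are
an orthonormal basis of $\ker\Delta_\infty$, and such that the vectors
$\phi_0(\varphi_j)$, $j>k$, are orthonormal. Put $w_j=1$ for $j\le k$ and
$w_j=r$ for $j>k$. Then
$\|\sum x_j\varphi_j\|_r^2=(1+o(1))\sum w_j|x_j|^2$ uniformly in $x$. By the
minimax principle, passing to the latter norm changes each $\eta_j(r)$ by a
factor $1+o(1)$. By Proposition \ref{pSmall}, $H_r$ has rank $m-q$ for large
$r$. The product of its nonzero eigenvalues is thus an elementary symmetric
function, and
\begin{equation}\label{sym}
\Lambda(r)\sim\sum_{|I|=m-q}\Bigl(\prod_{j\in I}w_j\Bigr)^{-1}
\det\bigl(H_r(\varphi_i,\varphi_j)\bigr)_{i,j\in I},\qquad
I\subset\{1,\dots,m\}.
\end{equation}
Let $\hat U$ and $\hat G$ be the compressions of $U_r$ and $G_r$ to the finite
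dimensional space spanned by the $e_j$ with $0<\nu_j\le\gamma_0+1$. Replacing
$U_r$ by $\hat U$ in (\ref{Hr}) changes the right hand side of (\ref{sym}) by
$O(e^{-2(\gamma_0+1)r})=o(\Lambda(r))$. Let $\Psi$ be the matrix whose columns
are the projections of the $\rho\varphi_j$, $j\in I$, to this space. The minor
belonging to $I$ becomes
$$\det\bigl(\Psi^*\hat U(\Id+\hat G\hat U)^{-1}\Psi\bigr)
=\frac1{\det(\Id+\hat G\hat U)}
\det\begin{pmatrix}\Id+\hat G\hat U&\Psi\\-\Psi^*\hat U&0\end{pmatrix}.$$
The denominator is independent of $I$ and tends to $1$. The last determinant is
a polynomial in the diagonal entries of $\hat U$. By Lemma \ref{lG} its
coefficients are meromorphic at $r=\infty$. They are $O(r^{l-h_+})$, because
$G'$ has rank $l-h_+$. Expand the entries of $\hat U$ in powers of
$e^{-2\nu_jr}$ and discard the terms which are exponentially smaller than
(\ref{Lam}). We obtain
$$\Lambda(r)\sim\sum_{\beta\le\gamma_0}y_\beta(r)e^{-2\beta r},$$
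a finite sum in which each $y_\beta$ is meromorphic at $\infty$ and
$O(r^{l-h_+})$. By (\ref{Lam}) this forces $a-d\le l-h_+$. Using (\ref{dims}),
we get $a\le h_Y+h_+\le2h_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
The first assertion is Proposition \ref{pSmall}. For large $r$ the
$\lambda_j(r)$ are continuous and exactly $q$ of them vanish. So each of them
is eventually either always zero or never zero. Let $\lambda(r)$ be of the
second kind.

By (\ref{circle}) and (\ref{Pdef}), $d_m(r)=P(r)+O(e^{-\delta r})$. In
particular $\mu_m=r^d$. Cauchy's estimate on the same circle gives
$|d_i(r)|\le Cr^C(r/\varepsilon)^{2i}$ for all $i$. Hence, uniformly for
complex $z$ with $|z|\le e^{-\nu_*r}$, the terms with $i>m$ can be absorbed in
the term $i=m$:
\begin{equation}\label{newton}
e^{\omega r}D_r(z)=\sum_{i\le m,\ d_i\not\equiv0}(c_i+o(1))\mu_i(r)z^i .
\end{equation}
We use a Newton polygon argument. Call $r^\alpha e^{-\beta r}$ a monomial. The
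quotient of two different monomials tends to $0$ or to $\infty$.

The sum (\ref{newton}) vanishes at $z=-\lambda(r)$, so its two largest terms
are comparable there. Hence every sequence $r\to\infty$ has a subsequence along
which $\lambda(r)/\mu(r)\to x\ne0$, where $\mu$ is one of the finitely many
monomials $(\mu_i/\mu_j)^{1/(j-i)}$. Since $\lambda(r)=O(e^{-2\nu_*r})$, the
exponent of $\mu$ satisfies $\beta\ge2\nu_*$. Put $z=-\mu(r)y$ in
(\ref{newton}) and divide by the largest of the monomials $\mu_i\mu^i$. The
result converges, locally uniformly in $y\in\C$, to
$$\wp_\mu(y)=\sum_{i:\ \mu_i\mu^i\text{ largest}}c_i(-y)^i,$$
and $x$ is a root of this polynomial. So there are only finitely many possible
functions $x\mu(r)$, and the minimum of $|\lambda(r)/(x\mu(r))-1|$ over them
tends to $0$. No two of them are asymptotically equal. By continuity,
$\lambda(r)\sim x\mu(r)$ for a single one.

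All zeros of $D_r$ are real. By Hurwitz's theorem the same is true of
$\wp_\mu$. Let $y^i$ be the lowest power in $\wp_\mu$. The sum of the inverse
squares of the nonzero roots is positive, so $y^{i+1}$ or $y^{i+2}$ also
occurs. Thus $\mu=\mu_i/\mu_{i+1}$ or $\mu^2=\mu_i/\mu_{i+2}$, which gives the
assertions about $\alpha_j$ and $\beta_j$.
\end{proof}

\section{Leading terms and Dirac-Laplace operators}

In this section we prove Theorem \ref{thE}. We use the following fact. Let $H$
be a Hermitian form on a Hilbert space with basis $v_1,\dots,v_m$, and suppose
that $v_{n+1},\dots,v_m$ span its null space. Projecting $v_1,\dots,v_n$ to the
orthogonal complement of the null space shows that the product of the nonzero
eigenvalues of $H$ is
\begin{equation}\label{gram}
\det(H(v_i,v_j))_{i,j\le n}\,
\frac{\det(\langle v_i,v_j\rangle)_{i,j>n}}
{\det(\langle v_i,v_j\rangle)_{i,j\le m}} .
\end{equation}

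\begin{proof}[Proof of Theorem \ref{thE}, (i)]
Put $W_r=(2B)^{1/2}e^{-rB}$. Let $\sigma_r$ be equal to
$\sigma(\Id+\sigma e^{-2rB})^{-1}$ on $V^\perp$ and to $\sigma$ on $V$. Then
$U_r=-W_r\sigma_rW_r$. Since $\|W_r\|=O(e^{-\nu_*r})$ and $\|G_r\|=O(r)$,
$$U_r(\Id+G_rU_r)^{-1}=-W_r\sigma_r(\Id-W_rG_rW_r\sigma_r)^{-1}W_r
=-W_r(\sigma+O(e^{-\delta r}))W_r .$$
For $i>n$ we have $W_r\rho f_i=0$. For $i\le n$ we have
$e^{\tau_ir}W_r\rho f_i\to(2\tau_i)^{1/2}\psi_i$. Also
$\langle\sigma\psi_i,\psi_j\rangle=0$ unless $\tau_i=\tau_j$. Therefore
$$e^{(\tau_i+\tau_j)r}H_r(f_i,f_j)\to\Theta_{ij},\qquad i,j\le n.$$
If $\Theta$ is invertible, the null space of $H_r$ is $\K_\infty$ for large
$r$. The claim follows from (\ref{gram}) and Proposition \ref{pSmall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}, (ii)]
Denote the extensions of $D$ to $X$ and to $M_r$ by the same letter. For
$f\in\K$ the section $Df$ decays exponentially, so integration by parts gives
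$Df=0$. The coordinate $u$ has opposite directions at the two copies of $Y$.
Hence $\sigma$ anticommutes with $D_\Sigma$. Put $f^\perp=f-\phi_0(f)$ on $Z$.
Then $\sigma f^\perp(2r-u)$ is annihilated by $\partial_u+D_\Sigma$.

Fix a smooth function $\theta$ with $\theta(u)=0$ for $u\le0$ and $\theta(u)=1$
for $u\ge1$. On $X_r$ set
$$\tilde f=f+\theta(u)\,\sigma f^\perp(2r-u).$$
Near $u=r$ this expression satisfies $\tilde f(2r-u)=\sigma\tilde f(u)$. So it
defines a smooth section on $M_r$, and
$D\tilde f=\theta'(u)\cl\sigma f^\perp(2r-u)$. For $i>n$ we get
$D\tilde f_i=0$. For $i,j\le n$ we get $\|D\tilde f_i\|=O(e^{-2\tau_ir})$ and
\begin{equation}\label{Dform}
\langle D\tilde f_i,\tilde f_j\rangle
=\sum_{\nu>0}e^{-2\nu r}\langle\cl\sigma\phi_\nu(f_i),\phi_\nu(f_j)\rangle
+O(e^{-2(\tau_i+\tau_j)r}).
\end{equation}
Let $v_i$ be the orthogonal projection of $\tilde f_i$ to the sum of the
eigenspaces of $\Delta_r$ for $\lambda_1(r),\dots,\lambda_m(r)$. This
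projection commutes with $D$. We have $v_i=\tilde f_i$ for $i>n$. By
Proposition \ref{pSmall}, for $i\le n$,
$$\|\tilde f_i-v_i\|\le\varepsilon^{-1}r\|D\tilde f_i\|=O(re^{-2\tau_ir}).$$
Hence $\langle v_i,v_j\rangle=\langle f_i,f_j\rangle_r+O(e^{-\delta r})$, and
the $v_i$ form a basis of this $m$-dimensional space. By (\ref{Dform}),
$$\langle Dv_i,v_j\rangle=\langle D\tilde f_i,\tilde f_j\rangle
-\langle D\tilde f_i,\tilde f_j-v_j\rangle
=e^{-(\tau_i+\tau_j)r}(\Theta'_{ij}+o(1)),\qquad i,j\le n.$$
If $\Theta'$ is invertible, the null space of the form
$\langle D\cdot,\cdot\rangle$ on this space is spanned by $v_{n+1},\dots,v_m$.
By (\ref{gram}), the product of its nonzero eigenvalues is asymptotic to
$\det\Theta'\cdot g(r)e^{-2\tau r}$. The square of this product is
$\Lambda(r)$.
\end{proof}

\section{Examples}

We first prove Proposition \ref{pG}, (i). Determinants are multiplicative under
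direct sums, and each eigenvalue of $\Delta_Y$ occurs twice in $\Delta_\Sigma$.
So it suffices to treat a line bundle with $\Delta_Y=\nu^2$. We must realize
$a=0,1,2$ if $\nu=0$, and $\gamma_0=0,\nu,2\nu$ if $\nu>0$. Here
$\omega=-2\nu$.

Put $\ell=r+2$. Let $\Delta_r=-d^2/dx^2+v(x)$ on $[-\ell,\ell]$, where
$v=\nu^2$ for $|x|\ge1$ and the endpoints are identified with holonomy
$e^{it}$. Let $\mathcal M$ be the transfer matrix of $f''=vf$ over this
interval. Then $\Delta_r$ is invertible if and only if
$\Tr\mathcal M\ne2\cos t$, and in that case (see \cite{BFK0})
$$\det\Delta_r=\Tr\mathcal M-2\cos t .$$

Let $\nu=0$. For $v=0$ and $t=\pi$ we get $\det\Delta_r=4$, so $a=0$. For
$v\ge0$, $v\not\equiv0$, the trace is an affine function of $\ell$ with
positive slope, so $a=1$. For $v=0$ and $t=0$ we have the Laplacian of a circle
of length $2\ell$. Its determinant is $4\ell^2$, so $a=2$.

Let $\nu>0$. The constant potential gives $\gamma_0=0$. Next choose a smooth
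even function $\varphi>0$ with $\varphi=e^{-\nu|x|}$ for $|x|\ge1$, and put
$$v=\frac{\varphi''}{\varphi},\qquad
c=\frac{e^{2\nu}}{2\nu}-\int_0^1\varphi^{-2}dx .$$
Every $c<e^{2\nu}/(2\nu)$ can be obtained in this way. The odd solution
$\psi=\varphi\int_0^x\varphi^{-2}$ satisfies $\varphi\psi'-\varphi'\psi=1$.
Hence
$$\Tr\mathcal M=2(\varphi\psi'+\varphi'\psi)(\ell)
=2+4\varphi'(\ell)\psi(\ell)=4\nu c\,e^{-2\nu\ell}.$$
Take $c>0$. Then $t=\pi$ gives $\gamma_0=\nu$, and $t=\pi/2$ gives
$\gamma_0=2\nu$. Since $\varphi>0$, the Dirichlet operator on $[-\ell,\ell]$ is
positive. Its form domain has codimension one in that of $\Delta_r$, so
$\Delta_r$ has at most one nonpositive eigenvalue. In both examples $\Delta_r$
is invertible with $\det\Delta_r>0$, and therefore $\Delta_r>0$.

Now take the product with a closed connected manifold and add its scalar
Laplacian. In all our examples $\Delta_r\ge0$ and $\Delta_\infty\ge0$. So the
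nonconstant modes of the new factor contribute neither small eigenvalues nor
bounded solutions. Thus $d$ and $\Lambda(r)$ are unchanged, and by Theorem
\ref{thB} so is $(a,\gamma_0)$. This proves (i).

{\bf Remark.} In the last example with $t=\pi/2$ we have $\K=\C\varphi$ and
$\Theta=0$. The restriction of $\K$ to $Z$ does not depend on $c$. Nevertheless
the small eigenvalue is positive for $c>0$, identically zero for $c=0$, and
negative for $c<0$.

For (ii), let $M=(\R/10\Z)\times(\R/2\pi\Z)$ with coordinates $(x,y)$, and let
$Y=\{x=0\}\cup\{x=5\}$. Choose a smooth real function $\alpha(x)$ with
$|\alpha|\le1/2$ and $\int\alpha\,dx\ne0$, equal to $1/2$ on $[-1,1]$ and to
$-1/2$ on $[4,6]$. The spin Dirac operator twisted by the connection
$d+i\alpha\,dy$ is
$$D=\begin{pmatrix}0&-\partial_x-i\partial_y+\alpha\\
\partial_x-i\partial_y+\alpha&0\end{pmatrix}.$$
Stretching does not change $\int\alpha\,dx$. A null section on $M_r$ in the
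Fourier mode $e^{ijy}$ exists only if $j(10+4r)+\int\alpha\,dx=0$. This is
impossible, because $0<|\int\alpha\,dx|\le5$. So $q=0$. On each component of
$X$, however, $\alpha$ has opposite signs at the two ends. Hence one of the
functions $\exp(\pm\int^x\alpha)$ is square integrable and defines a null
section. Thus $m\ge2$, which proves (ii). For this operator $h_Y=0$, and
$e^{r\xi_Y'(0)}\det\Delta_r$ tends to zero exponentially by Theorem \ref{thB}.

\end{document}
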